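\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Cs}{\C^*}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\td}{tr.deg}
\title[Classification of exponential polynomial solutions]{The classification of exponential polynomial solutions\\
of second-order linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom
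\begin{abstract}
We determine all exponential polynomials that solve an equation
\(f''+Af'+Bf=0\) in which \(A\) is an exponential polynomial and \(B\)
is an arbitrary entire function. They are the functions \(e^Qp(z)\) and
\(e^Qp(e^{\lambda z})\), where \(Q\) and \(p\) are polynomials and \(p\)
has no multiple root. This sharpens a theorem of Li, who assumed that
both coefficients are exponential polynomials and showed that the
exponents of a solution differ by linear polynomials. We also classify
the solutions when \(A\) has rational multipliers, and we show that the
hypothesis cannot be moved from \(A\) to \(B\). In both classifications
the differences of exponents span a rational vector space of dimension
at most one. The corresponding bound \(n-1\) for equations of order
\(n\) fails for every \(n\ge3\).
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
We study \emph{exponential polynomials}, that is, finite sums
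\begin{equation}\label{eq:sum}
 f(z)=\sum_{j=1}^m P_j(z)e^{Q_j(z)},\qquad P_j,Q_j\in\C[z].
\end{equation}
The \emph{multipliers} \(P_j\) are taken to be nonzero, and the
\emph{exponents} \(Q_j\) to be distinct and \emph{normalized} by
\(Q_j(0)=0\). If the \(P_j\) are allowed to be rational functions, we
speak of an exponential polynomial with \emph{rational multipliers}.
The \emph{rank} of \(f\) is the dimension of the \(\Q\)-span of the
differences \(Q_i-Q_j\).

If \(q=\max_j\deg Q_j\ge1\), the coefficients of \(z^q\) in the
exponents are the \emph{highest-order frequencies} of \(f\). Two
exponential polynomials with the same \(q\) are \emph{dual} when their
nonzero highest-order frequencies lie on two opposite rays, one ray for
each function \cite{wgh}.

Our subject is the equation
\begin{equation}\label{eq:ode}
 f''+Af'+Bf=0.
\end{equation}
For \(A=e^{-z}\) and \(B=-m^2\), with \(m\) a positive integer, Frei
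\cite{frei} found a solution that is a polynomial in \(e^z\). Wen,
Gundersen and Heittokangas \cite{wgh} showed that a dominant exponential
polynomial coefficient \(A\) is dual to every transcendental exponential
polynomial solution. Heittokangas, Ishizaki, Tohge and Wen
\cite[Theorem~3.1]{dual} extended this to entire \(B\) with
\(T(r,B)=o(T(r,A))\), and asked whether the common order is always one.

Li \cite{li} answered their question by proving that, if \(A\) and \(B\)
are both exponential polynomials and \eqref{eq:sum} solves
\eqref{eq:ode}, then every \(Q_i-Q_j\) has degree at most one
\cite[Theorem~1.1]{li}. This bound restricts neither the rank nor the
multipliers. For instance, \(1+e^z+e^{\sqrt2z}\) and \(e^z-z\) satisfy
it. We replace the bound by a complete list of solutions, and we assume
only that \(B\) is entire.

\begin{theorem}\label{thm:main}
For a nonzero exponential polynomial \(f\), the following are equivalent.
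\begin{enumerate}
\item[(a)] \(f\) solves an equation \eqref{eq:ode} in which \(A\) is an
exponential polynomial and \(B\) is entire.
\item[(b)] \(f\) solves an equation \eqref{eq:ode} in which \(A\) and
\(B\) are exponential polynomials.
\item[(c)] There are polynomials \(Q\) and \(p\), where \(p\) has no
multiple root, and \(\lambda\in\Cs\) such that
\[
 f(z)=e^{Q(z)}p(z)\qquad\text{or}\qquad f(z)=e^{Q(z)}p(e^{\lambda z}).
\]
\end{enumerate}
\end{theorem}

Thus a solution with more than one exponent has constant multipliers,
and its zeros form finitely many arithmetic progressions with the same
difference \(2\pi i/\lambda\). In case (a) the given coefficient \(B\)
need not be an exponential polynomial, even with rational multipliers.
For \(f=\sin\pi z\) and \(A=\sin\pi z^2\) it is
\begin{equation}\label{eq:exotic}
 B=\pi^2-\pi\cos(\pi z)\,\frac{\sin\pi z^2}{\sin\pi z}.
\end{equation}
In particular, the passage from (a) to (b) is not a consequence of a
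division theorem like that of Ritt \cite{ritt}.

The function \(1+e^{z^2}\) solves an equation \eqref{eq:ode} in which
\(B=-1\) and \(A\) is entire with rational multipliers
\cite[Sect.~3]{dual}. Li's bound therefore fails for such coefficients.
The next theorem describes exactly which solutions they admit.

\begin{theorem}\label{thm:rational}
A nonzero exponential polynomial \(f\) solves an equation
\eqref{eq:ode}, in which \(A\) is an exponential polynomial with rational
multipliers and \(B\) is meromorphic with finitely many poles, if and
only if
\[
 f(z)=e^{Q(z)}P\bigl(z,e^{u(z)}\bigr),
\]
where \(Q,u\in\C[z]\), \(u\) is nonconstant, and \(P\in\C[z,x]\) is
squarefree in \(\C(z)[x]\). In particular, \(f\) has rank at most one.
\end{theorem}

The two coefficients cannot be interchanged in either theorem.
Section~\ref{sec:zeros} ends with a solution of rank two for which
\(B\) is an exponential polynomial and \(A\) is entire.

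In the setting of Heittokangas et al., Li \cite[Corollary~1.2]{li}
showed that \(f\) and \(A\) have order one and that \(B\) is a polynomial.
Theorem~\ref{thm:main} gives more.

\begin{corollary}\label{cor:dual}
Let \(f\) and \(A\) in \eqref{eq:ode} be transcendental exponential
polynomials, and let \(B\) be entire with \(T(r,B)=o(T(r,A))\). Then
there is \(w\in\Cs\) such that \(f\in\C[e^{wz}]\) and
\(A\in\C[z,e^{-wz}]\). Moreover, either \(f=c_0+c_1e^{wz}\), or \(B\) is
constant and \(A\in\C[e^{-wz}]\).
\end{corollary}

Hence the commensurability condition in \cite[Theorem~3.1(b)]{dual}
always holds, and \(f\) and \(A\) are always strongly dual in the sense
of that paper.

Now consider
\begin{equation}\label{eq:general}
 f^{(n)}+\sum_{j=0}^{n-1}A_jf^{(j)}=0,
 \qquad A_j\text{ exponential polynomials}.
\end{equation}
An exponential polynomial solution has rank at most \(n-1\) if \(n=1\),
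if the \(A_j\) are constant, and, by Theorem~\ref{thm:main}, if \(n=2\).
One might expect this bound to hold for all \(n\). It fails in every
higher order.

\begin{proposition}\label{prop:higher}
For each \(n\ge3\), some equation \eqref{eq:general} has an exponential
polynomial solution of rank \(\lfloor3(n-1)/2\rfloor\ge n\).
\end{proposition}

We do not know whether the rank is bounded in terms of \(n\) when
\(n\ge3\).

The character twists that we use throughout are taken from \cite{li}.
Section~\ref{sec:twists} recalls them and proves a lemma on curves over
a differential field, which replaces Li's passage to an edge of the
Newton polytope. An arbitrary entire \(B\) cannot be twisted.
Section~\ref{sec:zeros} overcomes this by counting integer points, and
Section~\ref{sec:multiple} proves Theorems~\ref{thm:main}
and~\ref{thm:rational}. Corollary~\ref{cor:dual} is proved in
Section~\ref{sec:dual}. Section~\ref{sec:higher} proves
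Proposition~\ref{prop:higher} and shows that a dominant coefficient
forces commensurable highest-order frequencies in equations of any order.

\section{Twists and transversal curves}\label{sec:twists}

\subsection{The ring of a group of exponents}
Let \(\Gamma\) be a finitely generated additive group of normalized
polynomials, with \(\Z\)-basis \(\gamma_1,\ldots,\gamma_s\). Its
characters form the torus
\(\T_\Gamma=\operatorname{Hom}(\Gamma,\Cs)\cong(\Cs)^s\). We write
\(X^\gamma\) for evaluation at \(\gamma\) and put \(X_j=X^{\gamma_j}\).
The regular functions on \(\C\times\T_\Gamma\) form the unique
factorization domain
\[
 R_\Gamma=\C[z,X_1^{\pm1},\ldots,X_s^{\pm1}].
\]
Let \(\e(z)\in\T_\Gamma\) be the character \(\gamma\mapsto e^{\gamma(z)}\).
Exponentials with distinct normalized exponents are linearly independent
over \(\C(z)\) \cite[Sect.~3]{survey}. Hence \(F\mapsto f(z)=F(z,\e(z))\)
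identifies \(R_\Gamma\) with the ring of exponential polynomials whose
exponents lie in \(\Gamma\). We use matching capital and small letters
for corresponding elements. Differentiation becomes the derivation \(D\)
with \(Dz=1\) and \(DX^\gamma=\gamma'X^\gamma\).

\noindent\textbf{Twist.}\enspace
Following \cite[Sect.~2]{li}, the \emph{twist} of \(f\) by
\(\chi\in\T_\Gamma\) is \(f_\chi(z)=F(z,\chi\e(z))\). It is nonzero
when \(f\) is nonzero, and
\[
 f_\chi^{(j)}(z)=(D^jF)(z,\chi\e(z)).
\]
Each point of \(\C\times\T_\Gamma\) has the form \((a,\chi\e(a))\) for
exactly one pair \((a,\chi)\). The multiple zeros of the twists therefore
correspond to the points where \(F=DF=0\).

\begin{lemma}\label{lem:coprime}
An irreducible \(G\in R_\Gamma\) does not divide \(DG\). Hence a
squarefree \(F\) is coprime to \(DF\).
\end{lemma}

\begin{proof}
Since \(G\) is not a unit, some twist \(g_\chi\) has a zero. If \(G\)
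divided \(DG\), this twist would solve an equation \(y'=cy\) with \(c\)
entire, and so would vanish identically.
\end{proof}

\subsection{Curves without a point of tangency}
The function \(\beta\) below is a version, over a differential field,
of the differential \(\eta\) in the proof of \cite[Lemma~3.1]{li}.

\begin{lemma}\label{lem:curve}
Let \(K\) be an algebraically closed field of characteristic zero with
a derivation \(D\). Let \(\lambda,\mu\in K\) satisfy
\begin{equation}\label{eq:independent}
 \frac{Dc}{c}+a\lambda+b\mu\ne0
 \qquad\text{for all }c\in K^*\text{ and }(a,b)\in\Q^2\setminus\{0\}.
\end{equation}
Extend \(D\) to \(K[X^{\pm1},Y^{\pm1}]\) by \(DX=\lambda X\) and
\(DY=\mu Y\). If \(G\) and \(DG\) have no common zero in \((K^*)^2\),
then the exponent vectors of the monomials of \(G\) lie on a line.
\end{lemma}

\begin{proof}
Let \(C\) be an irreducible component of the curve \(G=0\). We first
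show that a nontrivial monomial is constant on \(C\). We may assume that
\(X\) is not constant on \(C\). Then \(K(C)\) is a finite extension of
\(K(X)\), and the derivation \(D\) of \(K(X)\) has a unique extension
\(\partial\) to \(K(C)\). By uniqueness, \(\partial\) can be computed
term by term on Puiseux expansions. Let \(y\in K(C)\) be the restriction
of \(Y\), and put \(\beta=\partial y/y-\mu\). Differentiating
\(G(X,y)=0\) gives
\begin{equation}\label{eq:beta}
 (DG)(X,y)=-y\,G_Y(X,y)\,\beta .
\end{equation}

We claim that \(\beta\) has no zero on the smooth projective model of
\(C\). There are three kinds of points.
\begin{enumerate}
\item[(i)] Both \(X\) and \(y\) take values in \(K^*\). Then \(DG\ne0\)
and \(yG_Y\) is finite, so \(\beta\) does not vanish by \eqref{eq:beta}.
\item[(ii)] \(X\) takes a value \(\alpha\in K^*\), and \(y\) has a zero
or a pole. With \(t=X-\alpha\) we have \(y=ct^a+\cdots\), where
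\(a\in\Q\setminus\{0\}\) and \(c\ne0\). Now
\(\partial t=(\lambda\alpha-D\alpha)+\lambda t\), and
\(\lambda\alpha-D\alpha\ne0\) by \eqref{eq:independent}. Thus
\(\beta=a(\lambda\alpha-D\alpha)t^{-1}+\cdots\) has a pole.
\item[(iii)] \(X\) has a zero or a pole. Then \(y=cX^a+\cdots\) with
\(a\in\Q\) and \(c\ne0\), and \(\beta\) takes the value
\(Dc/c+a\lambda-\mu\). This is nonzero by \eqref{eq:independent}.
\end{enumerate}
It follows that \(\beta\in K\). At a point over \(X=0\), write
\(y=\sum_a c_aX^a\). The equation \(\partial y=(\beta+\mu)y\) gives
\(Dc_a/c_a+a\lambda=\beta+\mu\) whenever \(c_a\ne0\). By
\eqref{eq:independent}, this can hold for only one \(a\). Hence
\(y=c_aX^a\), as required.

Up to a unit, \(G\) is therefore a product of binomials \(X^mY^n-c\)
with \((m,n)\ne0\) and \(c\ne0\). Two binomials with linearly independent
vectors \((m,n)\) have a common zero in \((K^*)^2\), and there
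\(G=DG=0\). So all these vectors are parallel.
\end{proof}

\section{The zeros of a factor of highest order}\label{sec:zeros}

If \(B\) is merely entire, equation \eqref{eq:ode} tells us that
\(f''+Af'\) vanishes at the zeros of \(f\). We need similar information
at the zeros of the twists of \(f\), and this section supplies it.

The argument follows the strategy of Pila and Zannier \cite{pz}. The
recent preprint \cite{common} also relates common zeros of exponential
polynomials to torus cosets. Lemma~\ref{lem:lift} may overlap with its
results, and we claim no priority for the lemma.

\subsection{Results on counting and transcendence}
\emph{Definable} means definable in \(\R_{\mathrm{an},\exp}\). This
structure is o-minimal and has analytic cell decomposition \cite{vdm}.
We use four further results.

\smallskip
\noindent\textbf{Counting theorem}
(the block form of the Pila--Wilkie theorem;
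\cite[Theorem~3.6]{pila}, \cite[Theorem~8.4]{bvd}).
Let \(C\subset\R^s\) be definable and let \(\varepsilon>0\). There are
finitely many definable families of blocks contained in \(C\) such that,
for \(N\ge1\), the points \(k\in C\cap\Z^s\) with \(|k|\le N\) are covered
by \(O(N^\varepsilon)\) members of these families. We use only two
properties of a block of dimension \(w\). It has local dimension \(w\)
at each of its points, and it lies in a semialgebraic set of dimension
\(w\).

\smallskip
\noindent\textbf{Ax's theorem} \cite[Theorem~3]{ax}.
Let \(y_1,\ldots,y_n\) be complex-valued analytic functions on a
connected real-analytic manifold, linearly independent over \(\Q\) modulo
constants. Then the transcendence degree of
\(\C(y_1,\ldots,y_n,e^{y_1},\ldots,e^{y_n})\) over \(\C\) is at least
\(n\) plus the generic rank of the Jacobian matrix of the \(y_j\).

\smallskip
\noindent\textbf{The Bombieri--Pila bound} \cite[Theorem~5]{bp}.
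An absolutely irreducible plane curve of degree \(d\ge2\) has
\(O(N^{1/d+\varepsilon})\) integer points in a square of side \(N\ge1\),
with a constant depending only on \(d\) and \(\varepsilon\). Complex
coefficients may be allowed, since such a curve has at most \(d^2\) real
points if it is not defined over \(\R\).

\smallskip
\noindent\textbf{Steinmetz's formula} \cite{steinmetz}.
If the largest degree of a difference of two exponents of an exponential
polynomial \(g\) is \(q\ge1\), then \(N(t,1/g)\sim ct^q\) as
\(t\to\infty\), with \(c>0\).

\subsection{Lifting a hypersurface}
Fix \(q\ge1\), and let \(\Gamma_1\) be the group of elements of \(\Gamma\)
of degree at most \(q\). It is \emph{saturated}, meaning that
\(\Gamma/\Gamma_1\) is torsion-free, and so it is a direct summand of
\(\Gamma\). Restriction of characters gives a projection
\(\pi\colon\C\times\T_\Gamma\to\C\times\T_{\Gamma_1}\).

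\begin{lemma}\label{lem:lift}
Let \(G\in R_{\Gamma_1}\) be irreducible, with two exponents whose
difference has degree \(q\), and let \(H\in R_\Gamma\). Suppose that all
but finitely many zeros of \(g\) are simple and are zeros of \(h\).
Then each point of \(Z=\{G=0\}\subset\C\times\T_{\Gamma_1}\) has a
neighborhood in \(Z\) on which there is a continuous section of \(\pi\)
with values in \(\{H=0\}\).
\end{lemma}

One cannot conclude that \(G\) divides \(H\), because of quotients like
the one in \eqref{eq:exotic}.

\begin{proof}
Suppose that the conclusion fails. Then \(G\) does not divide \(H\).
Since \(G\) remains irreducible in \(R_\Gamma\), the variety
\(V=\{G=H=0\}\subset\C\times\T_\Gamma\) has dimension at most \(s-1\).
We show that \(g\) and \(h\) have \(O(t^{7q/8})\) distinct common zeros
in \(|z|\le t\), which contradicts Steinmetz's formula.

\smallskip
\emph{Step 1: covering the zeros.}
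For \(k\in\R^s\), \(z\in\C\) and \(\gamma=\sum m_j\gamma_j\in\Gamma\), put
\[
 k_\gamma=\sum_j m_jk_j,\qquad x_\gamma=\gamma(z)-2\pi ik_\gamma,
\]
and let \(X\in\T_\Gamma\) be given by \(X^\gamma=e^{x_\gamma}\). The set
\[
 Y=\bigl\{(k,z):\ |\operatorname{Im}x_{\gamma_j}|\le\pi
 \text{ for }1\le j\le s,\ \ (z,X)\in V\bigr\}
\]
is definable. A common zero \(z\) with \(|z|\le t\) gives a point
\((k,z)\in Y\) with \(k\in\Z^s\) and \(|k|\le t^{O(1)}\), for \(t\ge2\).
The fiber of \(Y\) over a fixed \(k\) consists of zeros of a twist of
\(g\). It is discrete and definable, hence finite. By cell decomposition,
\(Y\) is a finite union of graphs of continuous definable functions
\(\zeta\colon C\to\C\), where \(C\subset\R^s\).

Apply the counting theorem to each \(C\), with \(\varepsilon\) so small
that \(O(t^{q/8})\) blocks suffice. Divide each block into analytic cells
on which \(\zeta\) is analytic. The number of cells per block is bounded,
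since the blocks lie in finitely many definable families. The cells
having the same dimension as the block have dense union in it. Our
integer points are thus covered by \(O(t^{q/8})\) sets
\(C\cap\overline U\), where \(U\subset C\) is an analytic cell, of
dimension \(w\) say, that lies in a semialgebraic set of dimension \(w\).
It remains to show that each \(C\cap\overline U\) accounts for
\(O(t^{3q/4})\) zeros, uniformly in \(U\). This is clear if \(\zeta\) is
constant on \(U\), so assume that it is not.

\smallskip
\emph{Step 2: a coset inside \(V\).}
Regard \(k\), \(z=\zeta(k)\), \(x_\gamma\) and \(X\) as functions on \(U\).
Some \(w\) of the \(k_j\), say \(\kappa_1,\ldots,\kappa_w\), are
coordinates on \(U\), and \(\td_\C\C(k)=w\). The group
\[
 \Lambda=\{\gamma\in\Gamma: x_\gamma\text{ is constant on }U\}
\]
is saturated. Let \(\delta_1,\ldots,\delta_\ell\) be a basis of a
complement of \(\Lambda\). For all but countably many \(\tau\in\C\), the
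functions
\(x_{\delta_1},\ldots,x_{\delta_\ell},\tau\kappa_1,\ldots,\tau\kappa_w\)
are linearly independent over \(\Q\) modulo constants, and their
Jacobian matrix has rank \(w\). Ax's theorem gives transcendence degree
at least \(\ell+2w\). Discarding the \(w\) functions \(e^{\tau\kappa_j}\),
we obtain
\begin{equation}\label{eq:ax}
 \td_\C\C(z,k,X)\ge\ell+w.
\end{equation}
As \((z,X)\) takes values in \(V\), the left side is at most \(s-1+w\).
Hence \(\ell<s\), and \(\Lambda\ne0\).

A nonzero \(\gamma\in\Lambda\) is a nonconstant polynomial, so the
constancy of \(x_\gamma\) makes \(z\) algebraic over \(\C(k)\). By
\eqref{eq:ax}, the transcendence degree of \(X\) over \(\C(z,k)\), and
hence over \(\C(z)\), is at least \(\ell\). Since \(z\) is not constant,
\(\td_\C\C(z,X)\ge\ell+1\).

Let \(c_\gamma\) be the constant value of \(X^\gamma\) for
\(\gamma\in\Lambda\). For a saturated subgroup \(M\subset\Lambda\), put
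\[
 T_M=\{\chi\in\T_\Gamma:\chi(\gamma)=c_\gamma\text{ for all }\gamma\in M\}.
\]
This is a coset of a subtorus. The functions \((z,X)\) take values in
the irreducible variety \(\C\times T_\Lambda\) of dimension \(\ell+1\).
Their values are therefore Zariski dense in it, and
\(\C\times T_\Lambda\subset V\).

\smallskip
\emph{Step 3: finitely many groups.}
Consider those elements of \(\Lambda\) that are differences of two
exponents of \(G\) or of two exponents of \(H\). Let \(M\) be the
saturation of the group they generate. As \(U\) varies, only finitely
many groups \(M\) occur. We claim that \(\C\times T_M\subset V\).

To see this, group the terms of \(G\) by the classes of their exponents
modulo \(\Lambda\), as in \cite{laurent}. Monomials from different
classes are linearly independent on \(T_\Lambda\), so each group of terms
vanishes on \(\C\times T_\Lambda\). Each group is a monomial times a
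polynomial in \(z\) and the \(X^\gamma\) with \(\gamma\in M\). It
therefore vanishes on \(\C\times T_M\). The same holds for \(H\).

Put \(M_1=M\cap\Gamma_1\). Since characters extend from subgroups,
\(\pi(\C\times T_M)\) is the subset of \(\C\times\T_{\Gamma_1}\) defined
by \(X^\gamma=c_\gamma\) for \(\gamma\in M_1\). It lies in \(Z\), so
\(M_1\ne0\). If \(M_1\) had rank one, this subset would be a hypersurface,
and hence equal to \(Z\). A surjective homomorphism of tori has local
sections, so the conclusion of the lemma would hold. Thus \(M_1\)
contains two \(\Q\)-linearly independent polynomials \(\alpha,\beta\) of
degree at most \(q\). We fix one such pair for each of the finitely many
groups \(M\).

\smallskip
\emph{Step 4: the count.}
By continuity, every zero \(z=\zeta(k)\) with
\(k\in C\cap\overline U\cap\Z^s\) satisfies \(e^{\alpha(z)}=c_\alpha\) and
\(e^{\beta(z)}=c_\beta\). Fix one such zero \(z_0\) in \(|z|\le t\).
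For each such zero \(z\) in that disk,
\[
 \frac1{2\pi i}\bigl(\alpha(z)-\alpha(z_0),\ \beta(z)-\beta(z_0)\bigr)
\]
is an integer point of size \(O(t^q)\), and at most \(q\) values of \(z\)
give the same point. These points lie on a translate of the irreducible
curve parametrized by \((\alpha,\beta)/2\pi i\). If that curve is a line,
then \(\beta=\theta\alpha\) with \(\theta\notin\Q\), because both
polynomials vanish at zero. There is then only one integer point.
Otherwise the Bombieri--Pila bound gives \(O(t^{3q/4})\) points,
uniformly in the translate. This completes the proof.
\end{proof}

\begin{remark}
Quotients like the one in \eqref{eq:exotic} also explain why the
hypothesis has to be placed on \(A\). Let \(Q=z^2/(2\pi i)\) and
\(b=Q''+Q'^2+Q'\). Then
\[
 f=c+Q'e^{Q+z}-(Q'+1)e^Q\qquad\text{satisfies}\qquad f'=b\,e^Q(e^z-1).
\]
The quadratic \(b\) has two distinct roots, neither of them in
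\(2\pi i\Z\), so the zeros of \(f'\) are simple. Choose \(c\ne0,1\) such
that \(f\ne0\) at both roots. On \(2\pi i\Z\) we have \(e^Q=1\), whence
\(f=c-1\) and \(f''=b\) there. Put
\[
 B=\frac{b}{1-c}+L\,(e^z-1),
\]
where \(L\) is the polynomial of degree at most one that makes
\(f''+Bf\) vanish at the roots of \(b\). Then \(f''+Bf\) vanishes at every
zero of \(f'\), and \(A=-(f''+Bf)/f'\) is entire. Here \(B\) is an
exponential polynomial, but \(f\) has rank two.
\end{remark}

\section{Multiple zeros of the twists}\label{sec:multiple}

\subsection{The farthest zero of a cluster}
The next lemma rests on the formula for \(\varphi''/\varphi'\) at a zero
that underlies Stieltjes' electrostatic description of zeros.

\begin{lemma}\label{lem:cluster}
Let entire functions \(\varphi_\nu\) converge to \(\varphi\) locally
uniformly. Let \(\Delta\) be a closed disk whose center \(a\) is the only
zero of \(\varphi\) in \(\Delta\), and has multiplicity \(m\ge2\). For
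large \(\nu\), let \(\zeta_\nu\) be a zero of \(\varphi_\nu\) in \(\Delta\)
at maximal distance from \(a\). If every \(\zeta_\nu\) is simple, then
\(\zeta_\nu\to a\) and
\(\varphi_\nu''(\zeta_\nu)/\varphi_\nu'(\zeta_\nu)\to\infty\).
\end{lemma}

\begin{proof}
By Hurwitz's theorem, \(\varphi_\nu=\psi_\nu\prod_{j=1}^m(z-z_{\nu,j})\),
where \(z_{\nu,j}\to a\) and \(\psi_\nu\to\varphi/(z-a)^m\) uniformly on
\(\Delta\). Take \(z_{\nu,1}=\zeta_\nu\). This point differs from \(a\),
since it is simple and farthest, and \(m\ge2\). We have
\[
 \frac{\varphi_\nu''(\zeta_\nu)}{\varphi_\nu'(\zeta_\nu)}
 =\sum_{j=2}^m\frac{2}{\zeta_\nu-z_{\nu,j}}+O(1).
\]
Since \(\operatorname{Re}\,(1-v)^{-1}\ge1/2\) for \(|v|\le1\), \(v\ne1\),
each number \(2(\zeta_\nu-a)/(\zeta_\nu-z_{\nu,j})\) has real part at
least one. The sum therefore has modulus at least
\((m-1)/|\zeta_\nu-a|\).
\end{proof}

\subsection{Locating the multiple zeros}\label{subsec:locating}
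Let \(f\) be a nonzero exponential polynomial with at least two
exponents that solves \eqref{eq:ode}. Assume that \(A\) has rational
multipliers, with common denominator \(b\in\C[z]\), and that \(B\) is
meromorphic with finitely many poles. Let \(E\) be the set of roots of
\(b\). In case (a) of Theorem~\ref{thm:main} we take \(b=1\) and
\(E=\emptyset\).

Replacing \(f\) by \(e^{-Q}f\), with \(Q\) a polynomial, replaces the
coefficients by
\begin{equation}\label{eq:gauge}
 A+2Q'\qquad\text{and}\qquad B+AQ'+Q''+Q'^2.
\end{equation}
This preserves the hypotheses of both theorems. We may thus assume that
\(0\) is an exponent of \(f\). Let \(q\ge1\) be the largest degree of an
exponent of \(f\), and let \(\Gamma\) be generated by the exponents of
\(f\) and \(A\). Let \(\Gamma_1\) and \(\Gamma_0\) consist of the elements
of \(\Gamma\) of degree at most \(q\) and less than \(q\), respectively.
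Choose a basis \(\gamma_1,\ldots,\gamma_r\) of \(\Gamma_1\) such that
\(\gamma_{d+1},\ldots,\gamma_r\) is a basis of \(\Gamma_0\). We call
\(X_1,\ldots,X_d\) the \emph{leading variables}.

View \(F\in R_{\Gamma_1}\) as a Laurent polynomial in the leading
variables over \(R_{\Gamma_0}\), and write
\[
 F=F_0F_1,
\]
where \(F_0\in R_{\Gamma_0}\) is a greatest common divisor of its
coefficients. The coefficients of \(F_1\) are coprime, so their common
zero set \(S\subset\C\times\T_{\Gamma_0}\) has codimension at least two.
By the choice of \(q\), the factor \(F_1\) is not a unit. Each of its
irreducible factors has two exponents whose difference has degree \(q\).

Away from the poles of \(A\) and \(B\), the zeros of \(f\) are simple,
by uniqueness for the initial value problem. They are also zeros of the
exponential polynomial \(h=bf''+bAf'\). Each irreducible factor of \(F_1\)
gives infinitely many zeros, so \(F_1\) is squarefree. Moreover,
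Lemma~\ref{lem:lift} applies to each of these factors and to \(H\).
On the image of one of its sections we have \(bD^2F=-(bA)DF\), where
\(bA\) is continuous, and \(DF\) and \(D^2F\) depend only on the point of
\(\C\times\T_{\Gamma_1}\). Thus, near each point of \(\{F_1=0\}\) with
\(z\notin E\), there is a constant \(c\) such that
\begin{equation}\label{eq:bounded}
 |D^2F|\le c\,|DF|\qquad\text{on }\{F_1=0\}.
\end{equation}

\begin{proposition}\label{prop:locus}
Every point of \(\C\times\T_{\Gamma_1}\) at which \(F_1=DF=0\) and
\(z\notin E\) lies over \(S\).
\end{proposition}

\begin{proof}
Let \(y=(a,\chi\e(a))\) be such a point. Then \(a\) is a multiple zero
of \(f_\chi\). Take a closed disk \(\Delta\) about \(a\) that contains no
other zero of \(f_\chi\) and no point of \(E\). By
Lemma~\ref{lem:cluster} and \eqref{eq:bounded}, there is no sequence
\(\chi_\nu\to\chi\) with the following property:
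\begin{itemize}
\item[\((*)\)] a zero of \(f_{\chi_\nu}\) in \(\Delta\) farthest from
\(a\) is simple and is a zero of \((f_1)_{\chi_\nu}\).
\end{itemize}

Suppose first that \(F_0(y)\ne0\). Then \((f_0)_{\chi'}\) has no zero in
\(\Delta\) for \(\chi'\) near \(\chi\). By Lemma~\ref{lem:coprime}, the
variety \(F_1=DF_1=0\) has dimension at most \(r-1\). Its image under
\((z,X)\mapsto X\e(z)^{-1}\) has measure zero in \(\T_{\Gamma_1}\).
A sequence \(\chi_\nu\to\chi\) outside this image has property \((*)\),
which is impossible. We have shown that
\begin{equation}\label{eq:first-case}
 DF\ne0\quad\text{wherever}\quad F_1=0,\ \ F_0\ne0,\ \ z\notin E.
\end{equation}

Now suppose that \(y\) does not lie over \(S\). Then \(F_1\) does not
vanish identically when only the leading variables of \(y\) are varied.
We can therefore choose \(\chi_\nu\to\chi\), equal to \(\chi\) on
\(\Gamma_0\), with \((f_1)_{\chi_\nu}(a)\ne0\). The function
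\((f_0)_{\chi_\nu}=(f_0)_\chi\) has no zero in \(\Delta\setminus\{a\}\).
For large \(\nu\), the function \((f_1)_{\chi_\nu}\) has zeros in
\(\Delta\), all different from \(a\). By \eqref{eq:first-case} they are
simple zeros of \(f_{\chi_\nu}\). So \((*)\) holds, and this is again
impossible.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
A solution with one exponent has the stated form. For any other
solution, we use the notation of Section~\ref{subsec:locating}. Number
the leading variables so that \(X_1\) occurs in \(F_1\) with two
different powers. We first show that the exponents of \(F_1\) lie on a
line. This is clear if \(r=1\).

Fix \(i\) with \(2\le i\le r\). The field
\(K_0=\C(z,X_j:j\ne1,i)\) is stable under \(D\), and \(D\) extends to its
algebraic closure \(K\). Condition \eqref{eq:independent} holds with
\(\lambda=\gamma_1'\) and \(\mu=\gamma_i'\). Otherwise, taking the norm to
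\(K_0\) and then a power, we would find \(v\in K_0^*\) and integers
\((m,n)\ne0\) with \(D(vX_1^mX_i^n)=0\). The corresponding meromorphic
function would be constant, contrary to the algebraic independence of
\(z,e^{\gamma_1},\ldots,e^{\gamma_r}\).

Suppose that \(F_1\) and \(DF_1\), as elements of
\(K[X_1^{\pm1},X_i^{\pm1}]\), have a common zero in \((K^*)^2\). It
defines an irreducible subvariety \(W\) of \(\{F_1=DF_1=0\}\) on which the
\(r-1\) functions \(z\) and \(X_j\), \(j\ne1,i\), are algebraically
independent. On \(W\) we have \(DF=0\), so \(W\) lies over \(S\) by
Proposition~\ref{prop:locus}. But \(S\) has codimension at least two and
its equations do not involve \(X_1\). The \(r\) functions
\(z,X_2,\ldots,X_r\) therefore have transcendence degree at most \(r-2\)
on \(W\), a contradiction.

Lemma~\ref{lem:curve} now applies. It shows that, on the exponent vectors
\((m_1,\ldots,m_r)\) of \(F_1\), the coordinate \(m_i\) is an affine
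function of \(m_1\). This holds for every \(i\), so these vectors lie on
a line. Hence
\begin{equation}\label{eq:line}
 F_1=X^\delta P_1(z,X^u),\qquad \delta\in\Gamma_1,\quad
 u\in\Gamma_1\setminus\Gamma_0,
\end{equation}
where \(P_1\in\C[z,x]\) is squarefree, has positive degree in \(x\), and
is not divisible by \(x\). The multiples of \(u\) are distinct modulo
\(\Gamma_0\). So, up to units, the coefficients of \(F_1\) in the leading
variables are the coefficients of \(P_1\) in \(x\). These are coprime
polynomials in \(z\), and therefore \(S=\emptyset\).

Suppose that \(F_0\) has two distinct exponents. For a general
\(a\in\C\setminus E\), the Laurent polynomial \(F_0(a,\cdot)\) has a zero in
\(\T_{\Gamma_0}\), and \(P_1(a,\cdot)\) has a root \(\xi\ne0\). Since
\(u\notin\Gamma_0\), we can choose the leading variables so that
\(X^u=\xi\). At the resulting point \(F_0=F_1=0\), and so \(DF=0\). This
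contradicts Proposition~\ref{prop:locus}. Thus \(F_0\) is a monomial
times a polynomial \(p_0(z)\), and \(f\) has the stated form with
\(P=p_0P_1\).

Conversely, let \(f\) have this form. We may assume that \(u\) is
normalized and, by \eqref{eq:gauge}, that \(Q=0\). By
Lemma~\ref{lem:coprime} and Gauss's lemma, \(P\) and \(DP\) are coprime in
the principal ideal domain \(\C(z)[x^{\pm1}]\), where \(x=X^u\). Hence
\(v_0f+v_1f'=1\) for exponential polynomials \(v_0,v_1\) with rational
multipliers. As in the proof of \cite[Proposition~5.1]{li}, the
coefficients
\begin{equation}\label{eq:bezout}
 A=-v_1f'',\qquad B=-v_0f''
\end{equation}
give an equation solved by \(f\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (b) implies (a). Assume (c), and take \(Q=0\) by
\eqref{eq:gauge}. Then \(f=p(v)\) with \(v=z\) or \(v=e^{\lambda z}\).
The polynomials \(p\) and \(p'\) are coprime, and \(1/v'\) is an
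exponential polynomial. Hence \(v_0f+v_1f'=1\) for some exponential
polynomials \(v_0,v_1\), and \eqref{eq:bezout} gives (b).

Assume (a). If \(f\) has one exponent, then \(f=e^Qp(z)\), and the roots
of \(p\) are simple because the zeros of \(f\) are. Otherwise the
preceding proof gives
\[
 f=e^{Q}\,p_0(z)\,P_1(z,e^{u}),
\]
with \(P_1\) as in \eqref{eq:line}. Both \(E\) and \(S\) are now empty.
On \(F_1=0\), the function \(DF\) equals \(p_0\,DP_1\) times a monomial,
where \(DP_1=\partial_zP_1+u'x\,\partial_xP_1\). So
Proposition~\ref{prop:locus} gives
\begin{equation}\label{eq:transversal}
 p_0(z)\,DP_1(z,x)\ne0\qquad
 \text{whenever }(z,x)\in\C\times\Cs\text{ and }P_1(z,x)=0.
\end{equation}

Every irreducible factor of \(P_1\) involves \(x\). Take one of them, and
let \(\Sigma\) be the compact Riemann surface of the algebraic function
\(x\) of \(z\) that it defines. The meromorphic function
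\[
 \beta=\frac1x\frac{dx}{dz}-u'(z)
\]
on \(\Sigma\) satisfies \(DP_1=-x\,\partial_xP_1\cdot\beta\). By
\eqref{eq:transversal}, it has no zero where \(z\in\C\) and \(x\in\Cs\).
It has a pole where \(z\in\C\) and \(x\in\{0,\infty\}\). Over
\(z=\infty\) we have \(\beta=-u'(z)+O(1/z)\), so it has no zero there
either. Hence \(\beta\) is constant.

The expansion over \(z=\infty\) now shows that \(u'\) is a constant
\(\lambda\) and that \(\beta=-\lambda\). Thus \(dx/dz=0\), and the chosen
factor is a constant multiple of \(x-\xi\) with \(\xi\in\Cs\). So \(P_1\)
is a squarefree polynomial in \(x\) alone. Finally,
\eqref{eq:transversal} shows that \(p_0\) has no root. This proves (c).
\end{proof}

\section{Proof of Corollary~\ref{cor:dual}}\label{sec:dual}
\begin{proof}
By \cite[Theorem~3.1(a)]{dual}, the functions \(f\) and \(A\) are dual of
some order \(q\), the function \(f\) has a nonzero constant term, and
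\(B\) is an exponential polynomial of order at most \(q-1\). Since \(f\)
is transcendental and has the exponent \(0\), Theorem~\ref{thm:main}
shows that it is a Laurent polynomial in some \(e^{\lambda z}\). Hence
\(q=1\) and \(B\in\C[z]\). The nonzero frequencies of \(f\) lie on a ray,
so \(f=p(x)\) with \(x=e^{wz}\), where \(p\) is a squarefree polynomial
and \(p(0)\ne0\). Choose \(w\) so that the powers of \(x\) occurring in
\(p\) have greatest common divisor one.

The exponents of \(f'\) and of \(f''+Bf\) lie in \(\Z wz\). Let \(A^*\) be
the sum of the terms of \(A\) with exponents outside this group. Then
\eqref{eq:ode} gives \(A^*f'=0\), so \(A^*=0\). We obtain the identity
\begin{equation}\label{eq:identity}
 w^2x^2p''(x)+(w^2+wA)\,xp'(x)+B(z)p(x)=0
\end{equation}
in \(\C[z,x^{\pm1}]\). Comparing the highest powers of \(x\) shows that
\(A\in\C[z,x^{-1}]\).

If \(p'\) has no nonzero root, then \(p=c_0+c_1x\) by the choice of \(w\).
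If \(p'(\xi)=0\) with \(\xi\ne0\), then \(p(\xi)\ne0\), and
\eqref{eq:identity} gives \(B=-w^2\xi^2p''(\xi)/p(\xi)\). So \(B\) is
constant, and \eqref{eq:identity} shows that \(A\) depends on \(x\) alone.
\end{proof}

\section{Equations of higher order}\label{sec:higher}

We use Li's criterion \cite[Proposition~5.1]{li}: a nonzero exponential
polynomial solves some equation \eqref{eq:general} exactly when all zeros
of all its twists have multiplicity less than \(n\).

A zero of multiplicity \(n\) imposes \(n\) conditions, and a function of
rank \(n\) has \(n\) essential twisting parameters. A count of parameters
therefore suggests that such a zero always occurs. In the example below,
the equations for a triple zero force one coordinate of the torus to
vanish.

\begin{proof}[Proof of Proposition~\ref{prop:higher}]
Put \((\alpha_1,\alpha_2,\alpha_3)=(1,i,-1-i)\) and
\(\lambda=(1+i)/\sqrt6\), so that \(\lambda^2=i/3\). Define
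\[
 \varphi(z)=e^{\lambda z}
 +\sum_{j=1}^3\frac{\alpha_j\cosh\alpha_jz+\lambda\sinh\alpha_jz}
 {\alpha_j^2-\lambda^2}.
\]
Its exponents are \(\lambda z\) and \(\pm\alpha_jz\). The numbers
\(1,i,\lambda\) are linearly independent over \(\Q\), so \(\varphi\) has
rank three.

Fix a character \(\chi\), and put \(X_j=\chi(\alpha_jz)e^{\alpha_jz}\).
Since \(\alpha_1+\alpha_2+\alpha_3=0\), we have \(X_1X_2X_3=1\). Twisting
the identity \(\varphi'-\lambda\varphi=\sum_j\sinh\alpha_jz\) gives
\[
 \varphi_\chi'-\lambda\varphi_\chi
 =\frac12\sum_{j=1}^3(X_j-X_j^{-1})=\frac12(X_1-1)(X_2-1)(X_3-1).
\]
Suppose that \(\varphi_\chi\) has a zero of multiplicity at least three
at \(a\). Then the product on the right has a multiple zero at \(a\).
Each factor has only simple zeros, so two of the \(X_j\), and hence all
three, equal \(1\) at \(a\). But
\[
 \sum_{j=1}^3\frac{\alpha_j}{\alpha_j^2-\lambda^2}
 =\frac{9+3i}{10}-\frac{3+9i}{10}-\frac{6-6i}{10}=0.
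\]
Therefore \(\varphi_\chi(a)=\chi(\lambda z)e^{\lambda a}\ne0\), a
contradiction. All zeros of all twists of \(\varphi\) thus have
multiplicity at most two.

Let \(k=\lfloor(n-1)/2\rfloor\), and choose \(\tau_0,\ldots,\tau_k\in\C\)
linearly independent over \(\Q(i,\lambda)\). Put
\[
 f(z)=\prod_{j=1}^k\varphi(\tau_jz)\quad\text{if }n=2k+1,
 \qquad
 f(z)=(1+e^{\tau_0z})\prod_{j=1}^k\varphi(\tau_jz)\quad\text{if }n=2k+2.
\]
The groups of exponents of the factors form a direct sum. So \(f\) has
rank \(3k\) or \(3k+1\), which equals \(\lfloor3(n-1)/2\rfloor\) in both
cases. A twist of \(f\) is a product of twists of the factors, and its
zeros have multiplicity at most \(n-1\). Li's criterion gives the
required equation.
\end{proof}

When one coefficient dominates, commensurability does survive in all
orders, at the level of the highest-order frequencies.

\begin{proposition}\label{prop:dominant}
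In \eqref{eq:general}, let \(A_\mu\), with \(1\le\mu<n\), be
transcendental and of larger order than the other coefficients. Let
\(f\) be a transcendental exponential polynomial solution. Then the
highest-order frequencies of \(f\) and \(A_\mu\) are all integer
multiples of one number.
\end{proposition}

\begin{proof}
By \cite[Theorem~2]{wgh}, the functions \(f\) and \(A_\mu\) have the same
order \(q\). Let \(v\) and \(w\) be nonzero highest-order frequencies of
\(A_\mu\) and \(f\), respectively. It suffices to show that \(v/w\in\Q\).
If not, there is a \(\Q\)-linear map \(\ell\colon\C\to\R\) with
\(\ell(v)=\ell(w)=1\).

Write a nonzero exponential polynomial of order at most \(q\) as
\(g=\sum_\omega g_\omega e^{\omega z^q}\), with nonzero exponential
polynomials \(g_\omega\) of order less than \(q\). Put
\(\deg_\ell g=\max_\omega\ell(\omega)\). This degree is additive on
products and is not increased by differentiation. For \(f\) it is
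positive, so it is attained at a nonzero frequency. Such a frequency
survives differentiation. Hence
\(\deg_\ell(A_\mu f^{(\mu)})\ge1+\deg_\ell f\), whereas every other
nonzero term of \eqref{eq:general} has degree at most \(\deg_\ell f\).
This is impossible.
\end{proof}

\section*{Declaration of AI assistance}
The proofs and the text of this paper were produced by an AI system.
They have not been formally verified.

\end{document}
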